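\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\D}{\mathbf{D}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\Trn}{\mathsf{T}}
\newcommand{\Hrm}{\mathsf{H}}

\begin{document}
\title{The Limits of Linear Beamforming and Rate-Splitting in Overloaded Multigroup Multicasting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A transmitter with $N$ antennas serves $M$ multicast groups of $G$ users over a constant generic channel. Zero-forcing spends $G$ antennas on each additional stream, and for $G\ge N$ one-layer rate-splitting has the same degrees of freedom (DoF) as time sharing. We study the best max-min fair DoF over all linearly precoded Gaussian strategies, with arbitrary symbol extensions, rate-splitting layers, power control and joint decoding. We show that, with many groups, the antenna cost of a stream is only logarithmic in $G$. For $G\le 2^{N-1}$, the optimum sum-DoF is of order $N/\log G$, up to a factor $O(\log N)$. For $G\ge 2^{N-1}$, it is $1+\Theta(G^{-1/(N-1)})$, with absolute constants. Thus the collapse to one DoF conjectured by Weingarten, Shamai and Kramer does occur for beamforming, but only when the groups are superexponentially large in $N$. We also obtain exact values. For $G=N$, the sum-DoF tends to $(N+1)/2$ as $M$ grows. For three antennas and two groups of $G\ge10$ users, the optimum DoF per group is $\sqrt G/(2\sqrt G-1)$.
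\end{abstract}

\section{Introduction}
In multigroup multicasting, a multiantenna transmitter sends a separate message to each of several groups of users \cite{KSL}. A beam can be hidden from a group only by spending one antenna on each of its members, so such systems easily become overloaded. Joudeh and Clerckx \cite{JC} quantified this through the max-min fair degrees of freedom (MMF-DoF). They showed that classical beamforming saturates, and that rate-splitting (RS) with one common layer removes the saturation. For $N$ antennas and $M$ groups of $G$ users, their RS strategy has MMF-DoF
\begin{equation}\label{eq:JC}
\frac{1}{1+M-M_{\mathrm D}},\qquad M_{\mathrm D}=\min\Big\{M,\,1+\Big\lfloor\frac{N-1}{G}\Big\rfloor\Big\}.
\end{equation}
For $G\ge N$ this is $1/M$, the value of time sharing. The analysis was extended to imperfect channel knowledge in \cite{YC}.

The same model is known as the finite-state compound broadcast channel. For two groups and $G\ge N$, Weingarten, Shamai and Kramer \cite{WSK} used beamforming over several channel uses to achieve the sum-DoF $2G/(2G-N+1)$. They conjectured that this is optimum, and hence that the sum-DoF collapses to one as $G$ grows. Gou, Jafar and Wang \cite{GJW} and Maddah-Ali \cite{MA} disproved the conjecture: alignment over rational dimensions achieves $NM/(N+M-1)$, which is optimum for $G\ge N$. Their schemes for general $G$ rely on integer constellations and Diophantine properties of the channel.

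\emph{Motivation}: These results leave open what beamforming can do. The converse in \cite{JC} covers one channel use and one common layer. The constant-channel linear schemes in \cite{GJW} treat a few small cases, and that paper notes the difficulty of going further. Limited channel diversity is known to restrict linear alignment in interference channels \cite{LO}, but we know of no corresponding result for multicasting. The linear schemes that we know for large groups gain only $O(N/G)$ over time sharing. Is this a property of those schemes, or of beamforming and RS as a whole?

\emph{Contributions}: Let $S_M$ be $M$ times the best MMF-DoF over all RS strategies, as defined in Section \ref{sec:model}, and let $S_\infty=\lim_{M\to\infty}S_M$. Throughout, $N,M,G\ge2$ and
\begin{equation}\label{eq:alpha}
n=N-1,\qquad \lambda=G^{1/n},\qquad \alpha=\min\Big\{k:\binom{k+n}{n}>G\Big\}.
\end{equation}
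Thus $\alpha$ is the least degree of a form vanishing at the channel vectors of a generic group. Our main result, Proposition \ref{prop:main}, is
\begin{equation}\label{eq:main}
\frac{10^{-3}}{\lambda-1}\;\le\;S_\infty-1\;\le\;\frac n\alpha\;\le\;\frac{3+2\ln(1+n/\alpha)}{\lambda-1}.
\end{equation}
For $G\le2^n$, the quantity $1/(\lambda-1)$ is of order $N/\log G$. In particular, $S_\infty\to\infty$ if and only if $(\log G)/N\to0$, and $S_\infty\to1$ if and only if $(\log G)/N\to\infty$.

We also show that $S_\infty=1+n/\alpha$ when $G=N$, when $N=2$, and when $N=3$ and $G$ is a triangular number. For every fixed $N$ and $M$, we prove that $S_M=1+\Theta(G^{-1/n})$. Finally, we determine $S_2$ exactly for $N\le3$. For $N=3$, its value is governed by Nagata's recently proved conjecture on plane curves \cite{OAI}.

Several tools are borrowed. The linearization of forms by generalized Clifford matrices comes from \cite{BHS,BH}; Clifford algebras also appear, for a different purpose, in space-time coding \cite{RR}. Signal spaces of polynomials with negligible boundary underlie the alignment scheme of \cite{CJ}, and the passage from power levels to vector spaces follows the idea of the deterministic model \cite{ADT}. The new steps are a converse that counts polynomial relations among the beams, and a way of interpolating precoders across groups which lets each user differentiate its received signal with respect to a design parameter.

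\emph{Organization}: Section \ref{sec:model} defines the strategies and reduces them to linear schemes. Section \ref{sec:two} treats two groups. Section \ref{sec:many} introduces interpolated beamforming, and Section \ref{sec:main} proves \eqref{eq:main}. Sections \ref{sec:num} and \ref{sec:conc} give examples and open questions. The converses and the remaining estimates are in the Appendix.

\emph{Notation}: A \emph{form} is a homogeneous polynomial. A matrix $\A(\h)$ is \emph{linear} if its entries are linear forms in $\h\in\C^N$. Varieties are complex and open sets are Zariski open. A morphism is \emph{dominant} if its image is dense; by Chevalley's theorem, the image then contains a nonempty open set. We write $\log$ for $\log_2$.

\section{System Model}\label{sec:model}
There are $M$ disjoint groups $\mathcal G_1,\ldots,\mathcal G_M$ of $G$ single-antenna users. Every member of $\mathcal G_m$ wants message $m$. User $j$ receives $\h_j^{\Trn}\mathbf x$ plus unit-variance Gaussian noise, where the input $\mathbf x\in\C^N$ has average power at most $P$.

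\begin{assumption}
The channel vectors are drawn once from a distribution with a joint density. They then remain fixed and are known to all nodes.
\end{assumption}

All DoF statements below hold with probability one.

\subsection{General Rate-Splitting}
Fix a number $T$ of channel uses and finitely many layers. Layer $\ell$ has its own proper Gaussian codebook and a precoder $\mathbf P_\ell$ with $NT$ rows, where $\sum_\ell\|\mathbf P_\ell\|_{\mathrm F}^2\le TP$. A user with channel $\h$ sees this layer through $\B_\ell(\h)=(\I_T\otimes\h^{\Trn})\mathbf P_\ell$. Every linear matrix with $T$ rows arises from a precoder in this way, so we may describe precoders by linear matrices.

Layer $\ell$ carries $C_{\ell,m}\ge0$ bits of message $m$ per block. User $j\in\mathcal G_m$ jointly decodes a set $\mathcal D_j$ of layers, containing all those with $C_{\ell,m}>0$, and treats the others as noise. The rates must therefore satisfy
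\begin{equation}\label{eq:mac}
\sum_{\ell\in\mathcal S}\sum_m C_{\ell,m}\le I_j(\mathcal S\cup\mathcal D_j^{\mathrm c})-I_j(\mathcal D_j^{\mathrm c})
\qquad\text{for all } j \text{ and all }\mathcal S\subseteq\mathcal D_j,
\end{equation}
where $I_j(\mathcal S)=\log\det\big(\I+\sum_{\ell\in\mathcal S}\B_\ell(\h_j)\B_\ell(\h_j)^{\Hrm}\big)$. Group $m$ has rate $T^{-1}\sum_\ell C_{\ell,m}$. This class contains the designated, degraded and RS strategies of \cite{JC}, the scheme of \cite{WSK}, multi-layer RS and time sharing.

\subsection{Degrees of Freedom}
Let $\mathcal R(P)$ be the supremum of the smallest group rate over precoders, rate allocations and decoding sets, all of which may depend on $P$. The MMF-DoF $d^\star$ is the supremum of $\limsup_{P\to\infty}\mathcal R(P)/\log P$ over $T$ and over the number and sizes of the layers. We put $S_M=Md^\star$.

A \emph{$(T,w)$ linear scheme} consists of linear $T\times w$ matrices $\A_1,\ldots,\A_M$ such that, for every $m$ and $j\in\mathcal G_m$,
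\begin{equation}\label{eq:dec}
\sum_{i=1}^M\A_i(\h_j)\mathbf v_i=\mathbf 0\quad\Longrightarrow\quad\mathbf v_m=\mathbf 0 .
\end{equation}
That is, each user can recover its $w$ symbols by a linear projection.

\begin{lemma}\label{lem:lin}
For every channel, $d^\star$ is the supremum of $w/T$ over all linear schemes.
\end{lemma}

The proof is in Appendix \ref{app:lin}. For each $(T,w)$, the channels that admit a linear scheme form a constructible set, which has either zero or full measure. Hence $S_M$ is almost surely a constant depending only on $(N,M,G)$. It is nonincreasing in $G$. It is nondecreasing in $M$, by time sharing among the $M$-element subsets of $M+1$ groups. Thus $S_\infty=\sup_M S_M$.

\section{Two Groups: Clifford Beamforming}\label{sec:two}
The \emph{Waldschmidt constant} $\widehat\alpha$ of a generic group is the infimum of $(\deg f)/\nu$ over integers $\nu\ge1$ and nonzero forms $f$ vanishing to order at least $\nu$ at all $G$ channel vectors. Clearly $1\le\widehat\alpha\le\alpha$.

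\begin{proposition}\label{prop:two}
For two groups,
\begin{equation}\label{eq:two}
\frac{\alpha}{2\alpha-1}\le d^\star\le\frac{\widehat\alpha}{2\widehat\alpha-1}.
\end{equation}
The upper bound is attained for $N\le3$. In particular, $d^\star=G/(2G-1)$ for $N=2$, and $d^\star=\sqrt G/(2\sqrt G-1)$ for $N=3$ and $G\ge10$.
\end{proposition}

The converse is in Appendix \ref{app:two}. For achievability we need the following known construction \cite{BHS,BH}, whose short proof we include.

\begin{lemma}\label{lem:cliff}
Let $F=\sum_{l=1}^L\prod_{i\in\mathbb Z/k}\varphi_{l,i}$, where the $\varphi_{l,i}$ lie in a commutative $\C$-algebra. There is a square matrix $\D$ of size $k^L$, whose entries are $\C$-linear combinations of the $\varphi_{l,i}$, such that $\D^k=F\,\I$.
\end{lemma}
\begin{proof}
Let $\omega$ be a primitive $k$th root of unity. On basis vectors $\mathbf e_\tau$, $\tau\in(\mathbb Z/k)^L$, define
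\[
\D_l\,\mathbf e_\tau=\omega^{\tau_1+\cdots+\tau_{l-1}}\varphi_{l,\tau_l}\,\mathbf e_{\tau+1_l},
\]
where $1_l$ is the $l$th unit vector. Then $\D_l^k=\prod_i\varphi_{l,i}\,\I$, and $\D_{l'}\D_l=\omega\D_l\D_{l'}$ for $l<l'$. If $YX=\omega XY$, the $q$-binomial theorem gives $(X+Y)^k=X^k+Y^k$. By induction on $L$, the matrix $\D=\sum_l\D_l$ has the required property.
\end{proof}

\subsection{Achievability of Proposition \ref{prop:two}}
Suppose that a generic group admits a linear $r\times r$ matrix $\D$ with $\det\D\not\equiv0$ and with rank at most $r-\nu$ at each of its users. We claim that
\begin{equation}\label{eq:corank}
d^\star\ge r/(2r-\nu).
\end{equation}
Let $\D^{(1)}$ be such a matrix for $\mathcal G_2$, and $\D^{(2)}$ one for $\mathcal G_1$. Since $\D^{(m)}$ depends only on the other group, it is almost surely invertible at all users of $\mathcal G_m$. Set $\A_m=\mathbf E_m\D^{(m)}$, with generic constant matrices $\mathbf E_m$ of size $(2r-\nu)\times r$. At each user, the desired signal occupies $r$ dimensions and the interference at most $r-\nu$. The two spaces are in general position, so \eqref{eq:dec} holds. This proves \eqref{eq:corank}.

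Now choose a nonzero form $f$ of degree $\alpha$ vanishing on the group, and apply Lemma \ref{lem:cliff} to its monomials. This gives a linear $r\times r$ matrix with $\D^\alpha=f\,\I$. At each user we have $\D(\h_j)^\alpha=\mathbf0$, so $\dim\ker\D(\h_j)\ge r/\alpha$. The lower bound in \eqref{eq:two} follows. For $N=2$ it is tight, because $\alpha=\widehat\alpha=G$.

Let $N=3$. We use the following case of \cite[Prop.~1.11]{Bea}: a one-dimensional Cohen--Macaulay sheaf $\mathcal F$ on $\mathbb P^2$ with $H^0(\mathcal F(-1))=H^1(\mathcal F(-1))=0$ is the cokernel of a square linear matrix of size $\dim H^0(\mathcal F)$ with nonzero determinant.

Let $X$ be an irreducible plane curve of degree $r$, and let $\pi:\widetilde X\to\mathbb P^2$ be its normalization. A general line bundle $\mathcal L$ of degree $\mathrm{genus}(\widetilde X)-1$ has no cohomology. The quoted result applies to $\mathcal F=(\pi_*\mathcal L)(1)$, and the matrix has size $r$ by Riemann--Roch. Its corank at a point $x$ is the dimension of the fibre of $\mathcal F$ at $x$. This equals the length of the scheme $\pi^{-1}(x)$, which is the multiplicity of $X$ at $x$.

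For an arbitrary form $f$, take the direct sum of these matrices over its irreducible factors, with repetitions. We obtain a linear matrix of size $\deg f$ whose corank at each point is the order of vanishing of $f$. Taking the infimum over $f$ in \eqref{eq:corank} gives the upper value in \eqref{eq:two}.

Finally, Nagata's conjecture, proved in \cite{OAI} (see also \cite{Tev}), states that a plane curve of degree $r$ has total multiplicity less than $r\sqrt G$ at $G\ge10$ very general points. Hence $\widehat\alpha\ge\sqrt G$. Conversely, a form of degree $r$ with multiplicities at least $\nu$ exists whenever $\binom{r+2}2>G\binom{\nu+1}2$. Thus $\widehat\alpha=\sqrt G$. No other result in this paper depends on \cite{OAI}.

\subsection{Insight}
Take $N=3$ and $G=5$. The five channel vectors lie on a conic, whose equation is the determinant of a linear $2\times2$ matrix. Two symbols precoded by that matrix occupy one dimension at all five users. Each group then receives two symbols in three channel uses, and $d^\star\ge2/3$. The strategies of \cite{JC} and \cite{WSK} give $1/2$ and $5/8$. In general, zero-forcing uses a hyperplane through the unintended users, whereas a symbol extension can use a hypersurface of any degree.

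\section{Many Groups: Interpolated Beamforming}\label{sec:many}
\subsection{Interpolating Precoders}
A \emph{family} is an $r\times w$ matrix $\A(z;\h)$ that is linear in $\h$ and polynomial in a parameter $z\in\C^p$. We say that a user $\h$ \emph{reads} the pair $(z^0,i)$ if every polynomial vector $\mathbf s(z)$ satisfies
\begin{equation}\label{eq:read}
\A(z;\h)\,\mathbf s(z)=\mathbf 0\ \text{ for all }z\quad\Longrightarrow\quad s_i(z^0)=0 .
\end{equation}
The next lemma reduces the design for many groups to a design for one.

\begin{lemma}\label{lem:interp}
Suppose that for each $i\in\{1,\ldots,w\}$ there is an irreducible variety $\mathcal Y_i$ with dominant morphisms to the parameter space $\C^p$ and to the space of groups $(\C^N)^G$. Suppose also that, whenever a point of $\mathcal Y_i$ maps to $z^0$ and to $(\h_1,\ldots,\h_G)$, every $\h_j$ reads $(z^0,i)$. Then $S_\infty\ge w/r$.
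\end{lemma}
\begin{proof}
Let $\delta$ be the degree of $\A$ in $z$. Fix $\gamma\ge1$, put $L=\binom{\gamma+p}{p}$ and $M=wL$, and index the groups by pairs $(i,l)$ with $i\le w$ and $l\le L$. A point of the irreducible variety $\prod_i\mathcal Y_i^L$ specifies all the channels, together with parameters $z_{i,l}$.

Consider the condition that, for each $i$, evaluation at $z_{i,1},\ldots,z_{i,L}$ is bijective on the polynomials of degree at most $\gamma$. It defines an open subset, which is nonempty because each $\mathcal Y_i$ dominates $\C^p$. This subset still dominates the space of channels. Hence almost every channel comes from one of its points.

Let $\sigma_{i,l}$ be the symbol for group $(i,l)$. The transmitter forms the polynomials $s_i$ of degree at most $\gamma$ with $s_i(z_{i,l})=\sigma_{i,l}$. The polynomial vector $\A(z;\h)\mathbf s(z)$ has $T=r\binom{\gamma+\delta+p}{p}$ coefficients, each bilinear in $\h$ and $(\sigma_{i,l})$. They define a linear $T\times M$ matrix, with one channel use per coefficient. By \eqref{eq:read}, this is a $(T,1)$ linear scheme. Therefore
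\[
S_\infty\ge\frac MT=\frac wr\binom{\gamma+p}{p}\Big/\binom{\gamma+\delta+p}{p},
\]
and the right side tends to $w/r$ as $\gamma\to\infty$.
\end{proof}

\subsection{DoF Analysis}
\begin{proposition}\label{prop:exact}
For every $M\ge2$,
\begin{equation}\label{eq:allM}
1+\frac1{2\alpha-1}\le S_M\le1+\frac n\alpha .
\end{equation}
Moreover, $S_\infty\ge1+n/k$ for every integer $k$ with $G\le n(k-1)+1$. If $N=3$, the condition $G\le k(k+1)/2$ suffices. Consequently,
\begin{equation}\label{eq:exact}
S_\infty=\begin{cases}
(N+1)/2,& G=N,\\
1+1/G,& N=2,\\
1+2/k,& N=3,\ G=k(k+1)/2.
\end{cases}
\end{equation}
\end{proposition}

The lower bound in \eqref{eq:allM} follows from Proposition \ref{prop:two} and $S_M\ge S_2$. The upper bound is proved in Appendix \ref{app:conv}. In the three cases of \eqref{eq:exact}, $\alpha$ equals $2$, $G$ and $k$ respectively, so it remains to achieve $1+n/k$.

\subsubsection{Achievability of Proposition \ref{prop:exact}}
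We may take $G$ as large as the hypothesis allows. Let $\A(z;\h)$ be the general linear $k\times(k+n)$ matrix, with $z$ the list of its coefficients. Fix $i$, let $\mathbf a(\h)$ be the $i$th column at $z^0$, and let $\B(\h)$ consist of the other $k+n-1$ columns. Evaluating \eqref{eq:read} at $z^0$ shows that $\h_j$ reads $(z^0,i)$ whenever some $\mathbf u_j\in\C^k$ satisfies
\begin{equation}\label{eq:u}
\mathbf u_j^{\Trn}\B(\h_j)=\mathbf0,\qquad \mathbf u_j^{\Trn}\mathbf a(\h_j)\ne0 .
\end{equation}
We construct an irreducible variety for the first condition which dominates both the matrices $\B$ and the groups. The second condition then holds on a nonempty open subset of its product with the space of columns $\mathbf a$, and Lemma \ref{lem:interp} applies.

Let $G=n(k-1)+1$. Consider the tuples $(\B,(\mathbf u_j,\h_j)_{j\le G})$ for which the tensors $\mathbf u_j\otimes\h_j$ are linearly independent and $\mathbf u_j^{\Trn}\B(\h_j)=\mathbf0$. They form a vector bundle over a nonempty open set of tuples $(\mathbf u_j,\h_j)_j$. This variety is irreducible and dominates the groups.

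To see that it dominates the matrices, regard the columns of a general $\B$ as functionals on $\C^k\otimes\C^N$. Their common kernel has dimension $kN-(k+n-1)=G$. The Segre variety of rank-one tensors is irreducible, nondegenerate and of projective dimension $k+n-1$. A general linear space of complementary dimension is spanned by its intersection with such a variety \cite[Prop.~18.10]{Har}. Hence the kernel contains $G$ independent tensors $\mathbf u_j\otimes\h_j$, as required.

Now let $N=3$ and $G=k(k+1)/2$. A general set of $G$ points in $\mathbb P^2$ lies on no curve of degree $k-1$. By the Hilbert--Burch theorem, its ideal is generated by the maximal minors of a linear $k\times(k+1)$ matrix \cite[Ch.~3]{Eis}. The matrices $\B$ whose maximal minors define a reduced finite scheme thus form a nonempty open set. Over this set, the orderings of the $G$ points form a finite \'etale cover. Every irreducible component of the cover dominates the matrices, and at least one dominates the ordered sets of points. Take such a component, together with nonzero representatives $\h_j$ of the points and $\mathbf u_j$ of the one-dimensional left kernels. This completes the proof.

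\subsubsection{Insight}
When $G=N$, no beam can be hidden from even one group, and \eqref{eq:JC} gives a sum-DoF of one. Nevertheless, beamforming can approach more than half of the full multiplexing gain $N$, and $(N+1)/2$ is its exact limit. At the other extreme, $\alpha\sim(n!\,G)^{1/n}$ for fixed $N$ and $G\to\infty$. Then \eqref{eq:allM} gives $S_M=1+\Theta(G^{-1/n})$, uniformly in $M$. The collapse predicted in \cite{WSK} therefore holds for every strategy in our class, although for $N\ge3$ it is slower than the predicted order $1/G$.

\section{Exponentially Large Groups}\label{sec:main}
We now combine Clifford matrices with interpolation.

\begin{proposition}\label{prop:main}
The inequalities \eqref{eq:main} hold for all $N,G\ge2$. In particular,
\begin{align}
\frac{n}{1000\log G}&\le S_\infty-1\le\frac{(3+2\ln N)\,n}{\ln G}, &&G\le2^n,\label{eq:small}\\
\frac{G^{-1/n}}{1000}&\le S_\infty-1\le16\,G^{-1/n}, &&G\ge2^n.\label{eq:large}
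\end{align}
\end{proposition}

\subsection{Achievability of Proposition \ref{prop:main}}
Scaling a channel vector does not affect \eqref{eq:read}. We may therefore describe a group by $z=(z_1,\ldots,z_G)\in\C^{nG}$, where $\h_j$ is proportional to $(1,z_j)$. This $z$ will also be the parameter of our family. Put $g=\lfloor\lambda\rfloor$. We first solve the reading problem with forms of degree $k$ in place of linear forms.

\begin{lemma}\label{lem:forms}
Let $k$ and $J$ be positive integers with
\begin{equation}\label{eq:count}
\Big(1+\frac kg\Big)GJ\le\binom{k+n}{n}.
\end{equation}
There exist $F_1(z;\h),\ldots,F_J(z;\h)$, polynomial in $z$ and homogeneous of degree $k$ in $\h$, and a nonempty open set $\mathcal U\subseteq\C^{nG}$, with the following property. If $z^0\in\mathcal U$, $\h=(1,z^0_j)$ for some $j$, and polynomials $v_\beta$ satisfy
\begin{equation}\label{eq:rel}
\sum_{\beta=1}^JF_\beta(z;\h)\,v_\beta(z)=0\quad\text{for all }z,
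\end{equation}
then $v_\beta(z^0)=0$ for every $\beta$.
\end{lemma}
\begin{proof}
Work over the field $\mathbb K=\C(z)$. Let $E_\nu$ be the space of polynomials in $\mathbb K[x_1,\ldots,x_n]$ of degree at most $k$ that vanish to order at least $\nu$ at each of $z_1,\ldots,z_G$.

The multiplicity Schwartz--Zippel lemma \cite{DKSS} states that the multiplicities of a nonzero polynomial of degree at most $k$ on the grid $\{1,\ldots,g\}^n$ sum to at most $kg^{n-1}$. Thus, for $\nu>k/g$, the linear equations defining $E_\nu$ have only the zero solution when $g^n$ of the points are specialized to the grid. Rank cannot increase under specialization, so $E_\nu=0$ for $\nu>k/g$.

Since $\dim E_0=\binom{k+n}n$, condition \eqref{eq:count} gives a $\nu$ with $\dim E_\nu/E_{\nu+1}\ge GJ$. For each $j$, map $f\in E_\nu$ to the part of $f(z_j+\xi)$ of degree $\nu$ in $\xi$. These $G$ maps have common kernel $E_{\nu+1}$, so one of them has rank at least $J$. Permuting the $z_j$ is an automorphism of $\mathbb K$, so all of them have the same rank. A generic $J$-tuple of elements of $E_\nu$ therefore has independent images under every one of the maps.

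Clear denominators and homogenize this tuple to obtain the $F_\beta$. Then
\[
F_\beta\big(z;(1,z_j+\xi)\big)=\Phi_{\beta,j}(z,\xi)+(\text{terms of degree}>\nu\text{ in }\xi),
\]
where $\Phi_{\beta,j}$ is a form of degree $\nu$ in $\xi$. Let $\mathcal U$ be the nonempty open set of $z^0$ for which $\Phi_{1,j}(z^0,\cdot),\ldots,\Phi_{J,j}(z^0,\cdot)$ are linearly independent for every $j$.

Now assume \eqref{eq:rel}. Keep $\h$ fixed, and substitute the parameter $z$ obtained from $z^0$ by replacing $z_j^0$ with $z_j^0-\xi$. Then $\h=(1,z_j+\xi)$, and the part of \eqref{eq:rel} of degree $\nu$ in $\xi$ is
\[
\sum_\beta\Phi_{\beta,j}(z^0,\xi)\,v_\beta(z^0)=0 .
\]
Linear independence gives $v_\beta(z^0)=0$ for every $\beta$.
\end{proof}

The next step turns these forms into a linear family with more columns than rows.

\begin{lemma}\label{lem:family}
Let $a,b,\kappa$ be positive integers, and put $k=\kappa a$, $J=\binom{a+b}{b}$ and $t=k+b(\kappa-1)$. If \eqref{eq:count} holds, then $S_\infty\ge1+b/t$.
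\end{lemma}
\begin{proof}
Introduce variables $y=(y_0,\ldots,y_b)$. Index the forms of Lemma \ref{lem:forms} by the $J$ multi-indices $\beta$ with $b+1$ entries and $|\beta|=a$, and set
\[
F(z;y,\h)=\sum_{|\beta|=a}y^{\kappa\beta}F_\beta(z;\h).
\]
This has degree $k$ in $y$ and degree $k$ in $\h$. Each of its terms is therefore a product of $k$ factors that are bilinear in $(y,\h)$ and polynomial in $z$. Lemma \ref{lem:cliff} gives a square matrix $\D(z;y,\h)$, of some size $R$, which is bilinear in $(y,\h)$, polynomial in $z$, and satisfies $\D^k=F\,\I$.

Let $V_t$ be the space of forms of degree $t$ in $y$. Replace each $y_i$ in $\D$ by $\partial/\partial y_i$, and define the family
\[
\A(z;\h)=\D(z;\partial_y,\h):\ \C^R\otimes V_t\longrightarrow\C^R\otimes V_{t-1}.
\]
Its ratio of columns to rows is $\binom{t+b}b/\binom{t-1+b}b=1+b/t$.

Let $z^0\in\mathcal U$ and $\h=(1,z_j^0)$. Suppose that $\A(z;\h)\mathbf s(z)$ vanishes identically, where $\mathbf s$ is a polynomial with values in $\C^R\otimes V_t$. Applying $\D(z;\partial_y,\h)^{k-1}$ gives
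\[
\sum_{|\beta|=a}F_\beta(z;\h)\,\partial_y^{\kappa\beta}\mathbf s(z)=\mathbf0\quad\text{for all }z.
\]
By Lemma \ref{lem:forms}, applied to each coordinate, $\partial_y^{\kappa\beta}\mathbf s(z^0)=\mathbf0$ for every $\beta$. Hence $\mathbf s(z^0)$ contains no monomial divisible by any $y^{\kappa\beta}$. A monomial $y_0^{i_0}\cdots y_b^{i_b}$ divisible by none of them has $\sum_l\lfloor i_l/\kappa\rfloor\le a-1$, so its degree is at most
\[
\kappa(a-1)+(b+1)(\kappa-1)=t-1 .
\]
It follows that $\mathbf s(z^0)=\mathbf0$. Thus every member of the group described by $z^0$ reads $(z^0,i)$ for every $i$. Apply Lemma \ref{lem:interp}, taking each $\mathcal Y_i$ to be the open set of groups whose description lies in $\mathcal U$.
\end{proof}

Appendix \ref{app:par} chooses $a,b,\kappa$ and completes the proof of Proposition \ref{prop:main}.

\subsection{Insight}
In Section \ref{sec:many}, a user only evaluated its received polynomial at one point. Here it also takes derivatives there. A derivative in $z_j$ shows how the received signal would change if the precoder had been designed for a nearby channel. Derivatives of high order give a single-antenna user enough equations to recover the whole vector $\mathbf s(z^0)$. That vector is the same for all members of the group, and so it can carry their common message.

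The logarithm comes from \eqref{eq:count}. With $\kappa=1$, $b\approx n/2$ and $k\ll n$, the ratio $\binom{k+n}n/J$ is roughly $2^k$. A degree $k$ of order $\log G$ is therefore enough, and the gain $b/k$ is of order $N/\log G$.

\section{Numerical Examples}\label{sec:num}
Table \ref{tab} evaluates the results. For $M\to\infty$, the scheme of \cite{WSK} is time shared among pairs of groups. The first row uses $g\le\widehat\alpha\le\alpha$ with $g=\alpha=2$; the first inequality follows from the grid argument in Lemma \ref{lem:forms}. The lower bound in the last row uses Lemma \ref{lem:family} with $(a,b,\kappa)=(20,400,1)$, for which $\binom{k+n}{n}/J\ge(1019/420)^{20}>21\cdot10^6$.

\begin{table}[h]
\centering
\caption{Sum-DoF under max-min fairness}\label{tab}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ccc|ccc}
$N$&$M$&$G$&One-layer RS \cite{JC}&Scheme of \cite{WSK}&Optimum $S_M$\\\hline
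$3$&$2$&$5$&$1$&$5/4$&$4/3$\\
$3$&$2$&$10$&$1$&$10/9$&$2\sqrt{10}/(2\sqrt{10}-1)\approx1.188$\\
$3$&$\infty$&$10$&$1$&$10/9$&$3/2$\\
$64$&$\infty$&$64$&$1$&$128/65$&$65/2$\\
$1000$&$\infty$&$10^6$&$1$&$\approx1.0005$&between $21$ and $334$
\end{tabular}
\end{table}

\section{Conclusion and Future Work}\label{sec:conc}
On constant channels, the multiplexing gain of beamforming and RS survives for groups that are exponentially large in the number of antennas, and vanishes beyond that scale. We determined the many-group gain within a logarithmic factor for all $N$ and $G$, within constant factors for $G=O(N)$ and for $G\ge2^{N-1}$, and exactly in the cases \eqref{eq:exact}. These are limits of a class of strategies; the codes of \cite{GJW,MA} lie outside the class and can do better.

We have not removed the logarithmic factor in \eqref{eq:main}, nor determined $S_2$ in general for $N\ge4$. The many-group constructions also need extremely large $M$ and $T$, and are not practical designs. It would be valuable to know how many groups and channel uses are necessary for a given gain.

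\appendices
\section{Proof of Lemma \ref{lem:lin}}\label{app:lin}
A linear scheme, scaled to power $P$ and given one layer per group, achieves $w/T$. For the other direction, fix $T$ and the layers, and choose designs along a sequence $P\to\infty$ on which the $\limsup$ is attained. After passing to a subsequence, the sets $\mathcal D_j$ are constant and each $C_{\ell,m}/\log P$ converges. The limits are finite, since a layer with positive rate is decoded by some user.

Replace each positive limit by a slightly smaller positive rational $c_{\ell,m}$, and put $c_{\ell,m}=0$ otherwise. The rates $c_{\ell,m}\log P$ then satisfy \eqref{eq:mac} for an unbounded set of $P$. After exponentiation, \eqref{eq:mac} and the power constraint are semialgebraic conditions on $P$ and the precoders. By the Tarski--Seidenberg theorem and semialgebraic choice, they have a semialgebraic solution for all large $P$. Near infinity, such a solution is a convergent Puiseux series \cite{BCR}. Thus, for some positive integer $q$ with all $qc_{\ell,m}$ integral,
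\[
\mathbf P_\ell=\varepsilon^{-q}\mathbf Q_\ell(\varepsilon),\qquad\varepsilon=P^{-1/(2q)},
\]
where $\mathbf Q_\ell$ is analytic at zero because of the power constraint.

Let $\widetilde\B_\ell(\h)$ be the matrix over $\C$ of the map $(\I_T\otimes\h^{\Trn})\mathbf Q_\ell(\varepsilon)$, acting on vectors with entries in $\C[\varepsilon]/(\varepsilon^q)$. It is linear in $\h$ and has $qT$ rows. Let $\rho_j(\mathcal S)$ be the rank of $[\widetilde\B_\ell(\h_j)]_{\ell\in\mathcal S}$.

Suppose that $[(\I_T\otimes\h_j^{\Trn})\mathbf Q_\ell]_{\ell\in\mathcal S}$ has nonzero Smith invariants $\varepsilon^{\nu_i}$ over the ring of convergent power series. Its nonzero singular values are then $\Theta(\varepsilon^{\nu_i})$, and $\rho_j(\mathcal S)=\sum_i(q-\nu_i)^+$. Therefore $I_j(\mathcal S)=q^{-1}\rho_j(\mathcal S)\log P+O(1)$. With $w_\ell=q\sum_mc_{\ell,m}$, condition \eqref{eq:mac} implies
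\[
\sum_{\ell\in\mathcal S}w_\ell\le\rho_j(\mathcal S\cup\mathcal D_j^{\mathrm c})-\rho_j(\mathcal D_j^{\mathrm c}),\qquad\mathcal S\subseteq\mathcal D_j .
\]
By Rado's theorem \cite{Rado}, these inequalities allow us to pick $w_\ell$ vectors from the column space of each $\widetilde\B_\ell(\h_j)$, $\ell\in\mathcal D_j$, that are jointly independent modulo the undecoded layers. This is a nonempty open condition on the combining coefficients. Hence $w_\ell$ generic combinations of the columns of each $\widetilde\B_\ell$ work for all users at once.

Give $qc_{\ell,m}$ of these columns to group $m$. Then \eqref{eq:dec} holds. After discarding surplus columns, we have a linear scheme with DoF $\min_mT^{-1}\sum_\ell c_{\ell,m}$, which can be made arbitrarily close to the original value.

\section{Converse of Proposition \ref{prop:two}}\label{app:two}
Consider a $(T,w)$ linear scheme for two groups. We may assume $2w>T$. By \eqref{eq:dec}, $\A_2$ has full column rank at the users of $\mathcal G_2$. Hence one of its $w\times w$ minors is a nonzero form $f$ of degree $w$. At each $j\in\mathcal G_1$, condition \eqref{eq:dec} forces $\operatorname{rank}\A_2(\h_j)\le T-w$. A determinant vanishes to order at least the corank, so $f$ vanishes to order at least $2w-T$ at all these users. Therefore $w\ge\widehat\alpha(2w-T)$, which is $w/T\le\widehat\alpha/(2\widehat\alpha-1)$.

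\section{Converse of Proposition \ref{prop:exact}}\label{app:conv}
Consider a $(T,w)$ linear scheme. Let $W_k$ be the space of forms of degree $k$ in $\h$, of dimension $\binom{k+n}n$. We claim that the map
\[
(W_{\alpha-1}^{\,w})^M\longrightarrow W_\alpha^{\,T},\qquad(\mathbf v_1,\ldots,\mathbf v_M)\longmapsto\sum_m\A_m(\h)\mathbf v_m(\h)
\]
is injective. Indeed, suppose that the sum is zero. Evaluating it at $\h_j$, $j\in\mathcal G_m$, and using \eqref{eq:dec} gives $\mathbf v_m(\h_j)=\mathbf0$. Since $\dim W_{\alpha-1}\le G$, no nonzero form of degree $\alpha-1$ vanishes on a generic group. Hence $\mathbf v_m=\mathbf0$ for every $m$. Comparing dimensions,
\[
\frac{Mw}T\le\binom{\alpha+n}n\Big/\binom{\alpha-1+n}n=1+\frac n\alpha .
\]
Lemma \ref{lem:lin} extends this bound to all RS strategies.

\section{Completion of the Proof of Proposition \ref{prop:main}}\label{app:par}
We use repeatedly that $n(\lambda-1)\ge\ln G>1/2$. The first inequality of \eqref{eq:main} is proved in three cases.

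\emph{Case 1: $n\le3$.} We have $(1+(\alpha-1)/n)^n\le\binom{\alpha-1+n}n\le G$, so $\alpha-1\le n(\lambda-1)$. Thus $2\alpha-1\le4n(\lambda-1)\le12(\lambda-1)$, and \eqref{eq:allM} suffices.

\emph{Case 2: $n\ge4$ and $\lambda\ge13/12$.} In Lemma \ref{lem:family}, take $a=b=n$ and $\kappa=32g$. Then $1+k/g=1+32n\le4^n$, $G\le(2g)^n$ and $J\le4^n$. The left side of \eqref{eq:count} is at most $\kappa^n\le\binom{\kappa n+n}n$. Since $t\le2\kappa n$ and $\lambda\le13(\lambda-1)$,
\[
S_\infty-1\ge\frac1{64g}\ge\frac1{64\lambda}\ge\frac1{832(\lambda-1)} .
\]

\emph{Case 3: $n\ge4$ and $\lambda\le13/12$.} Here $g=1$. Take $\kappa=1$, $b=\lfloor n/2\rfloor$ and $a=k=t=\lceil n(\lambda^{12}-1)\rceil$. The number $(1+k/n)^{n/4}$ is at least $G^3$, and by Bernoulli's inequality it is also at least $1+k/4$. Hence
\[
\frac1J\binom{k+n}n=\prod_{i=b+1}^n\Big(1+\frac ki\Big)\ge\Big(1+\frac kn\Big)^{n/2}\ge\Big(1+\frac k4\Big)G^3\ge(1+k)G,
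\]
which is \eqref{eq:count}. By convexity, $\lambda^{12}-1\le20(\lambda-1)$ on $[1,13/12]$, so $k\le22n(\lambda-1)$. Since $b\ge2n/5$, we obtain $S_\infty-1\ge1/(55(\lambda-1))$.

The second inequality of \eqref{eq:main} follows from \eqref{eq:allM}. For the third, put $v=n/\alpha$ and $\theta=v^{-1}\ln(1+v)\in(0,1)$. From $G<\binom{\alpha+n}n\le(\alpha+n)^{\alpha+n}/(\alpha^\alpha n^n)$ we get $\lambda\le(1+1/v)e^\theta$. Since $e^\theta\le1+2\theta$,
\[
v(\lambda-1)\le1+2\theta(v+1)\le3+2\ln(1+v).
\]

If $G\le2^n$, then $(\ln G)/n\le\lambda-1\le(\log G)/n$ and $1+v\le N$, which gives \eqref{eq:small}. If $G\ge2^n$, then $\lambda\ge2$, so $v\le3+2\ln(1+v)$ and hence $v<8$. It follows that $v\le8/(\lambda-1)\le16/\lambda$, which gives \eqref{eq:large}.

\end{document}
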